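\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fus}{\mathcal{F}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title{Cables of Whitehead doubles and the fusion number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fusion number $\Fus$ of ribbon knots is not multiplicative under cabling: there are infinitely many ribbon knots $K$ with $\Fus(K)=2$ whose $(p,1)$-cables satisfy $\Fus(K_{p,1})\leq 2p-1$ for every $p\geq 2$. This gives a negative answer to a question of Hom, Kang and Park, who proved that $\Fus(K_{p,1})=p\,\Fus(K)$ when $\Fus(K)=1$ and asked whether the same holds for all ribbon knots.
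\end{abstract}

\section{Introduction}

Juh\'asz, Miller and Zemke proved that the torsion order $\Ord(K)$ in knot Floer homology is a lower bound for the fusion number $\Fus(K)$ of a ribbon knot $K$ \cite[Corollary 1.8]{JMZ}. Hom, Kang and Park applied this bound to cables \cite{HKP}. They constructed a ribbon disk for the $(p,1)$-cable $K_{p,1}$ from $p$ parallel copies of a ribbon disk for $K$, and showed that the resulting estimate $\Fus(K_{p,1})\leq p\,\Fus(K)$ is an equality if $\Fus(K)=1$, or if $K$ is an iterated $(p_i,1)$-cable of such a knot. Later, Hom, Lidman and Park proved that $\Ord(K_{p,1})\geq p$ for every non-trivial knot $K$ \cite[Proposition 1.3]{HLP}. Thus every non-trivial ribbon knot satisfies
\begin{equation}\label{eq:known}
p\leq \Fus(K_{p,1})\leq p\,\Fus(K).
\end{equation}
Is the second inequality always an equality? This is \cite[Question 1.4]{HKP}. A positive answer would be a four-dimensional counterpart of Schubert's theorem that cabling a non-trivial knot multiplies its bridge index by $p$ \cite{Schubert}. We show that the answer is negative for every $p\geq 2$, and that equality fails at the first value of $\Fus(K)$ where it can.

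\medskip

We work in the smooth category. Links are oriented, and all band moves respect orientations. The \emph{fusion number} $\Fus(K)$ of a ribbon knot $K\subset S^3$ is the least $n$ such that $n$ band moves change $K$ to the $(n+1)$-component unlink. Equivalently, it is the least number of saddles in a ribbon disk for $K$. In the notation $K_{p,1}$, the integer $p$ is the longitudinal winding. We write $W(J)$ for the untwisted Whitehead double of a knot $J$ with a negative clasp.

\begin{thm}\label{thm:main}
Let $J$ be a ribbon knot with $\Fus(J)=1$ and let $K=W(J)$. Then
\[
\Fus(K)=2\quad\text{and}\quad p\leq \Fus(K_{p,1})\leq 2p-1\quad\text{for all }p\geq 2.
\]
In particular, $\Fus(K_{p,1})<p\,\Fus(K)$.
\end{thm}

The knot $K_{p,1}$ has $2p$ strands running along $J$. We find a band move which removes two of them and turns the pattern into an unlink. The analogous move on the pattern of $K$ produces a Hopf link, and it is one crossing of the cabling braid that makes the difference. The equality $\Fus(K)=2$ cannot be read from the torsion order, since $\Ord(K)=1$. We derive it from the work of Scharlemann and Thompson \cite{ST} and of Hirasawa and Shimokawa \cite{HS} on bands in Seifert surfaces, together with an argument going back to Whitten's study of Seifert surfaces of doubled knots \cite{Whitten}.

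\section{Proof of the main theorem}

We use a picture of the Whitehead pattern in which the knot is planar and the meridian disk is twisted. In $\R^3\subset S^3$, with coordinates $(x,y,z)$, let $C$ be the boundary of the square $[-4,4]^2\times\{0\}$ with its corners rounded, and let $N$ be the tubular neighborhood of $C$ of radius $1$. Let $\psi:\R^3\to\R^3$ rotate each plane $\{x\}\times\R^2$ about the $x$-axis through an angle which is $0$ for $x\leq -1$ and increases to $2\pi$ for $x\geq 1$. So $\psi$ inserts one right-handed full twist, and it is the identity where $|x|\geq 1$. Set
\[
E=\psi\big([-6,6]\times\{0\}\times[-2,2]\big)\quad\text{and}\quad \eta=\partial E.
\]
The disk $E$ meets $N$ in two meridian disks, centered at $(\pm 4,0,0)$. The exterior $V$ of the unknot $\eta$ is a solid torus containing $N$, and $E\cap V$ is a meridian disk of $V$.

The curve $\eta$ consists of two meridians of $C$ joined by a band with one full twist. Tilting these meridians towards the plane $z=0$ in opposite directions, so as to absorb a half twist, gives the alternating five-crossing diagram of the Whitehead link $C\cup\eta$. The band move on $C$ along $\psi([-4,4]\times[-\epsilon,\epsilon]\times\{0\})$ cuts the two strands passing through $E$ and leaves a Hopf link of linking number $-1$. Hence the clasp of the pattern $C\subset V$ is negative.

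For a knot $J$ and a link $L\subset V$, let $L(J)$ be the image of $L$ under an orientation-preserving diffeomorphism from $V$ to a tubular neighborhood of $J$ which takes the preferred longitude of $V$ to the Seifert longitude of $J$. Such a diffeomorphism preserves linking numbers. With this notation $W(J)=C(J)$. The following lemma is the usual construction of satellite ribbon disks (compare \cite[Proposition 2.1]{HKP}), stated for links.

\begin{lem}\label{lem:parallel}
Suppose that a link $L\subset V$ meets $E$ transversely in $m$ points, and that $J$ is a ribbon knot with $\Fus(J)=n$. Then $mn$ band moves change $L(J)$ to the split union of $L\subset S^3$ and an unlink with $mn$ components.
\end{lem}

\begin{proof}
The knot $J$ bounds an immersed ribbon disk $R\subset S^3$ made of disjoint embedded disks $D_0,\ldots,D_n$ and $n$ disjoint bands. Push $R$ in its normal direction by $m$ distinct small amounts to obtain copies $R_1,\ldots,R_m$. Their boundaries are parallel copies of $J$ in the Seifert framing, because they bound disjoint disks in $B^4$.

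Cutting $L$ along $E$ gives an $(m,m)$-tangle whose closure is $L$. The link $L(J)$ is obtained from $\partial R_1\cup\cdots\cup\partial R_m$ by inserting this tangle near a short arc of $J\cap\partial D_0$. Orient each $R_j$ to agree with $L(J)$ outside the tangle, and perform the band moves which remove the $mn$ bands of $R_1,\ldots,R_m$. The resulting link lies in disjoint balls around $D_0,\ldots,D_n$. Near $D_0$ it is the closure of the tangle, which is $L$. Near each $D_i$ with $i\geq 1$ it is the boundary of $m$ parallel disks.
\end{proof}

Taking $L=C$ shows that $W(J)$ is ribbon whenever $J$ is, and that
\begin{equation}\label{eq:double}
\Fus(W(J))\leq 2\,\Fus(J).
\end{equation}
Applied to the $(p,1)$-cable of $C$, the lemma gives a ribbon disk for $W(J)_{p,1}$ with $2p\,\Fus(J)$ saddles. The next theorem improves this count.

\begin{thm}\label{thm:upper}
For every ribbon knot $J$ and every $p\geq 2$,
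\[
\Fus\big(W(J)_{p,1}\big)\leq (2p-2)\,\Fus(J)+1.
\]
\end{thm}

\begin{proof}
Take $p$ concentric copies of $C$ in $N\cap\{z=0\}$, numbered $1,\ldots,p$ from the inside out. Let $\sigma_i$ denote the right-handed half twist of strands $i$ and $i+1$. Insert the braid
\[
\sigma_1^2\quad\text{near }(0,4,0),\qquad\text{and the braid}\qquad
\sigma_1^{-1}\sigma_2\cdots\sigma_{p-1}\quad\text{near }(0,-4,0),
\]
where the second braid is just $\sigma_1^{-1}$ if $p=2$. Their product is $\sigma_1\sigma_2\cdots\sigma_{p-1}$, so the resulting knot $C_p\subset N$ is the $(p,1)$-cable of $C$. The embedding of $V$ along $J$ preserves linking numbers, and hence the Seifert framing of $C$. Therefore
\[
C_p(J)=W(J)_{p,1}.
\]

The knot $C_p$ meets $E$ in $2p$ points, all on the $x$-axis. Let $(\pm a,0,0)$ be the two innermost ones, and for small $\epsilon>0$ consider the band
\[
b=\psi\big([-a,a]\times[-\epsilon,\epsilon]\times\{0\}\big)\subset V,
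\]
shown on the left of Figure~\ref{fig:band}. It meets $C_p$ only in its two ends. It differs from a planar band across the innermost circle by a full twist, so it is compatible with the orientation of $C_p$. Let $L_p\subset V$ be the result of the band move along $b$. Since $\psi$ is a diffeomorphism, $b$ meets $E$ only in its core $[-a,a]\times\{(0,0)\}$, and the two long edges of $b$ miss $E$. Consequently,
\begin{equation}\label{eq:count}
|L_p\cap E|=2p-2.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[gray!30] (-2.2,-0.25) rectangle (2.2,0.25);
\foreach \r in {2.2,2.7,3.2} {\draw[thick,rounded corners=8pt] (-\r,-\r) rectangle (\r,\r);}
\draw[dashed] (-4,0)--(4,0);
\node[right] at (4,0) {$E$};
\draw[fill=white] (-0.8,1.9) rectangle (0.8,2.98);
\node at (0,2.44) {$\sigma_1^2$};
\draw[fill=white] (-1.5,-3.45) rectangle (1.5,-1.95);
\node at (0,-2.7) {$\sigma_1^{-1}\sigma_2$};
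\draw[fill=white] (-0.6,-0.5) rectangle (0.6,0.5);
\node at (0,0) {$2$};
\node at (1.4,0.7) {$b$};
\begin{scope}[xshift=10cm]
\draw[thick,rounded corners=8pt] (-2.7,-2.7) rectangle (2.7,2.7);
\draw[thick,rounded corners=8pt] (-2.2,0.25) rectangle (2.2,2.2);
\draw[thick,rounded corners=8pt] (-2.2,-2.2) rectangle (2.2,-0.25);
\draw[fill=white] (-0.6,1.95) rectangle (0.6,2.95);
\node at (0,2.45) {$2$};
\draw[fill=white] (-0.6,-0.5) rectangle (0.6,0.5);
\node at (0,0) {$2$};
\draw[fill=white] (-0.6,-2.95) rectangle (0.6,-1.95);
\node at (0,-2.45) {$-1$};
\end{scope}
\end{tikzpicture}
\caption{Left: the knot $C_3$ and the band $b$, seen from above, with $E$ seen edge-on. The band and $E$ twist together in the middle box. Right: the link $L_2$. An integer in a box counts right-handed half twists about the horizontal direction.}
\label{fig:band}
\end{figure}

We claim that $L_p$, as a link in $S^3$, is the two-component unlink. Project it to the plane $z=0$. If $p\geq 3$, the outermost strand takes part in a single crossing, namely $\sigma_{p-1}$, and the band lies inside the innermost strand. A Reidemeister~I move on the projection sphere therefore removes this crossing and leaves the diagram of $L_{p-1}$. So it is enough to treat $p=2$.

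The diagram of $L_2$, on the right of Figure~\ref{fig:band}, consists of three parallel twist regions. They come from $\sigma_1^2$, from the two edges of $b$, and from $\sigma_1^{-1}$, and they contain $2$, $2$ and $-1$ right-handed half twists. Thus $L_2$ is the pretzel link $P(2,2,-1)$, the numerator closure of the sum of the rational tangles $\frac12$, $\frac12$ and $-1$. The last two add up to the rational tangle $\frac12-1=-\frac12$. Hence $L_2=P(2,-2)$, which two Reidemeister~II moves reduce to the two-component unlink. This proves the claim.

Now let $n=\Fus(J)$. The image of $b$ gives one band move from $W(J)_{p,1}=C_p(J)$ to $L_p(J)$. By \eqref{eq:count}, Lemma~\ref{lem:parallel} and the claim, a further $(2p-2)n$ band moves change $L_p(J)$ to the unlink with $(2p-2)n+2$ components. We have used $(2p-2)n+1$ band moves in all, one fewer than the number of components, and the theorem follows.
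\end{proof}

For the lower bound, write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for a link $L\subset S^3$. Here Seifert surfaces may be disconnected but have no closed components. We need the following result of \cite{ST,HS}, which is stated in this form in \cite[Section 4]{BIRS}.
\begin{quote}
$(*)$\quad If a band move along $b$ changes $L$ to $L'$ and $\chi(L')>\chi(L)$, then $b$ is contained in a Seifert surface for $L$ of Euler characteristic $\chi(L)$.
\end{quote}

\begin{thm}\label{thm:lower}
If $J$ is a non-trivial ribbon knot, then $\Fus(W(J))\geq 2$.
\end{thm}

\begin{proof}
Identify $V$ with a tubular neighborhood of $J$. Put $K=W(J)$ and $T=\partial V$, and let $X$ be the exterior of $J$. Since $J$ is non-trivial, $T$ is incompressible in the exterior of $K$, and $K$ has genus one. In particular $\Fus(K)\neq 0$. Assume that $\Fus(K)=1$.

\medskip
\noindent\emph{Step 1. Some genus one Seifert surface $S$ for $K$ contains a non-separating simple closed curve $c$ which is unknotted in $S^3$ and has surface framing $0$.}

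A band move changes $K$ to the two-component unlink, and this raises $\chi$ from $-1$ to $2$. By $(*)$, the band lies in a genus one Seifert surface $S$ for $K$. Removing the band from $S$ leaves a surface bounded by the unlink. If this surface were disconnected, it would consist of a disk and a genus one surface whose boundary is isotopic to $K$. This is impossible because $K$ is non-trivial. So the surface is an annulus. Its two boundary components are unknots of linking number zero, and we take $c$ to be its core.

\medskip
\noindent\emph{Step 2. The surface $S$ can be isotoped into $V$, keeping $K$ fixed.}

This step follows Whitten \cite{Whitten}. Isotope $S$ to meet $T$ transversely in as few circles as possible. Both surfaces are incompressible in the irreducible exterior of $K$, so each of these circles is essential in both $S$ and $T$. Suppose that $S\cap T\neq\emptyset$.

If some of the circles are parallel to $\partial S$ in $S$, the one nearest to $\partial S$ cobounds an annulus in $V$ with $K$. Since $K$ is null-homologous in $V$, this circle is a meridian of $V$. Then $K$ is unknotted, a contradiction. Hence the circles are non-separating and mutually parallel in $S$, and there is an even number of them because $T$ separates. They cut $S$ into annuli and a pair of pants $Q\subset V$, bounded by $K$ and two of the circles.

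At least one of the annuli lies in $X$. Those in $X$ are incompressible, and none is boundary-parallel, since otherwise an outermost one could be pushed into $V$. An essential annulus in a knot exterior is either a decomposing annulus of a composite knot or the cabling annulus of a torus or cable knot (see \cite[Chapter 15]{BZ}). So the slope $r$ of $S\cap T$ is either the meridian of $J$ or a non-zero integer.

Let $Y$ be the Dehn filling of $V$ along $r$. Capping off $Q$ with two meridian disks of the filling torus shows that $K$ bounds a disk in $Y$. If $r$ is a non-zero integer, then $Y=S^3$ and $K\subset Y$ is a twist knot with Alexander polynomial $1\pm r(t-2+t^{-1})\neq 1$. If $r$ is the meridian, then $Y=S^1\times S^2$ is the $0$-surgery on the component $\eta$ of the Whitehead link, and the other component $K\subset Y$ is a fibered knot of genus one. In neither case does $K$ bound a disk. Therefore $S\cap T=\emptyset$, and $S\subset V$.

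\medskip
\noindent\emph{Step 3. The curve $c\subset V$ has non-zero winding number.}

View $V$ again as the exterior of $\eta$, which does not change linking numbers. Then $S$ is a Seifert surface for $C$ disjoint from $\eta$. Let $\theta$ be its Seifert form, so that $\theta([c],[c])=0$ by Step~1. Since $\lk(C,\eta)=0$, there is a Seifert surface $G$ for $\eta$ which is disjoint from $C$ and transverse to $S$. Let $\gamma\in H_1(S;\mathbb{Z})$ be the class of the oriented closed $1$-manifold $S\cap G$. The integer $\theta(\gamma,\gamma)$ is the Sato--Levine invariant of $C\cup\eta$. It does not depend on $S$ or $G$, and it equals $\pm1$ for the Whitehead link \cite{Sato}.

The winding number of $c$ is $\lk(c,\eta)=c\cdot G$, which up to sign is the intersection number $[c]\cdot\gamma$ on $S$. Suppose that it vanishes. As $S$ has genus one and $[c]$ is primitive, $\gamma=k[c]$ for some integer $k$. Then $\theta(\gamma,\gamma)=k^2\theta([c],[c])=0$, a contradiction.

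\medskip
By Steps 2 and 3, $c$ lies in a tubular neighborhood of $J$ with winding number $w\neq 0$. Schubert's inequality for satellites (see \cite[Chapter 2]{BZ}) gives $g(c)\geq |w|\,g(J)>0$. This contradicts Step~1, so $\Fus(K)\neq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A knot $J$ with $\Fus(J)=1$ is non-trivial, so \eqref{eq:double} and Theorem~\ref{thm:lower} give $\Fus(K)=2$. Theorem~\ref{thm:upper} gives $\Fus(K_{p,1})\leq 2p-1$, and the lower bound $\Fus(K_{p,1})\geq p$ is part of \eqref{eq:known}.
\end{proof}

\section{Examples and computations}

We close with explicit instances of Theorem~\ref{thm:main} and some consequences of Theorem~\ref{thm:upper}.

\begin{ex}
For $k\geq 1$ let $J_k=T_{2,2k+1}\#\overline{T}_{2,2k+1}$, so that $J_1$ is the square knot. Then $\Fus(J_k)=1$ by \cite[Section 1.7]{JMZ}. The knots $W(J_k)$ are pairwise distinct, since the JSJ decomposition of the exterior of $W(J_k)$ recovers the exterior of $J_k$. This gives infinitely many knots $K$ with
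\[
\Fus(K)=2\quad\text{and}\quad \Fus(K_{2,1})\in\{2,3\}.
\]
Each of them has unknotting number one, so $\Ord(K)=1$ by the bound of Alishahi and Eftekhary \cite{AE}. Each also has trivial Alexander polynomial, so the homology of cyclic branched covers gives no lower bound for $\Fus(K)$. We do not know the exact value of $\Fus(K_{p,1})$ for these knots.
\end{ex}

\begin{ex}
Let $K$ be as in Theorem~\ref{thm:main} and let $p_1,\ldots,p_m\geq 2$. If the fusion number were multiplicative, as it is for iterated cables of knots of fusion number one \cite[Theorem 1.1]{HKP}, the iterated cable $K_{p_1,1;\ldots;p_m,1}$ would have fusion number $2p_1\cdots p_m$. Instead, Theorem~\ref{thm:main}, the second inequality in \eqref{eq:known} and \cite[Corollary 1.5]{HLP} give
\[
p_1p_2\cdots p_m\leq \Fus\big(K_{p_1,1;\ldots;p_m,1}\big)\leq (2p_1-1)\,p_2\cdots p_m.
\]
So for iterated cables the multiplicative formula fails by at least $p_2\cdots p_m$, which is arbitrarily large. If $p_1=2$, the fusion number is at most three quarters of the predicted value.
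\end{ex}

\begin{ex}
The sign of the clasp matters in the proof of Theorem~\ref{thm:upper}. Suppose that $p=2$, that the band has $f$ right-handed full twists, and that the cabling braid is split into $\sigma_1^s$ and $\sigma_1^{1-s}$. The band move then produces the pretzel link $P(s,2f,1-s)$, whose determinant is $|2f-s(s-1)|$. This vanishes for $(f,s)=(1,2)$, the case used above, but it never vanishes for the positive clasp $f=-1$. Taking mirror images shows that, for positively clasped doubles, Theorem~\ref{thm:main} holds with $(p,-1)$-cables in place of $(p,1)$-cables.
\end{ex}

\begin{ex}
Let $J$ be any ribbon knot and let $K=W(J)$. Theorem~\ref{thm:upper} gives $\Fus(K_{2,1})\leq 2\,\Fus(J)+1$. Hence, whenever \eqref{eq:double} is an equality,
\[
\Fus(K_{2,1})\leq \Fus(K)+1.
\]
Theorem~\ref{thm:lower} establishes this equality only for $\Fus(J)=1$. McDonald has proposed Whitehead doubles of ribbon knots as candidates for genus one knots of fusion number greater than two \cite{McDonald}, but we know of no $J$ for which $\Fus(W(J))>2$ has been proved. This leaves a natural question: for a fixed $p\geq 2$, can the difference $p\,\Fus(K)-\Fus(K_{p,1})$ be arbitrarily large?
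\end{ex}

\end{document}
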